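\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{The Ho\v{r}ava-Witten system on Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\del}}
\newcommand{\ddb}{i\del\dbar}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
We construct exact supersymmetric solutions of eleven-dimensional supergravity on a Calabi-Yau threefold times an interval, with Ho\v{r}ava-Witten boundary conditions defined by instantons on the gauge and tangent bundles. These solutions were found to first order by Witten. They exist at large radius, with no bound on the length of the interval, as long as the balanced class remains the square of a K\"ahler class, and they are the only large radius solutions with bounded geometry.
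\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler threefold with a holomorphic volume form $\Omega$. According to Ho\v{r}ava and Witten \cite{HW}, the strongly coupled $E_8\times E_8$ heterotic string on $X$ is described by eleven-dimensional supergravity on
\[
\R^{1,3}\times X\times[0,L],
\]
with one gauge bundle on each boundary component. The curvature of these bundles is a source for the four-form flux, so in general a product metric is not a solution. Witten \cite{Wit} corrected the product to first order in the source. He found that the volume of $X$ can decrease along the interval, which suggests an upper bound for $L$. His first order solution is the starting point of heterotic M-theory \cite{LOSW,LOW}. We ask whether it comes from a solution of the nonlinear equations, and for which lengths $L$.

The equations can be written as follows. Put $y_0=0$ and $y_1=L$, and let $E_0,E_1$ be holomorphic vector bundles on $X$. The unknowns are a path of hermitian metrics $\omega(y)$ on $X$ and, for $a=0,1$, hermitian metrics on $E_a$ and on $T^{1,0}X$, with Chern curvatures $F_a$ and $R_a$. Write $\Psi=|\Omega|_\omega\,\omega^2$, and let $d,\del,\dbar$ denote the operators of $X$. On $X\times[0,L]$ we require
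\be\label{bulk}
d\Psi=0,\qquad \del_y^2\Psi+\ddb\omega=0,
\ee
and at $y=y_a$ we require
\be\label{bdry}
(-1)^a\,\del_y\Psi=\kappa\,T_a,\qquad T_a=\tfrac12\Tr R_a\wedge R_a-\Tr F_a\wedge F_a,
\ee
\be\label{hym}
\omega^2\wedge F_a=0,\qquad \omega^2\wedge R_a=0.
\ee
The constant $\kappa>0$ is a multiple of the cube of the Planck length. We call (\ref{bulk})--(\ref{hym}) the Ho\v{r}ava-Witten system. The eleven-dimensional metric and flux are
\be\label{eleven}
\begin{aligned}
g_{11}&=|\Omega|_\omega^{1/3}\,(g_{\R^{1,3}}+g_\omega)+\tfrac14|\Omega|_\omega^{-2/3}dy^2,\\
G&=\del_y\Psi+\tfrac i2\,dy\wedge(\del-\dbar)\omega .
\end{aligned}
\ee
Equation (\ref{bulk}) says that this background is supersymmetric and that $G$ is closed; see \S\ref{sec:eleven}. Equation (\ref{bdry}) is the boundary condition of \cite{HW} for $G$. It involves a choice of connection on the tangent bundle. We use an instanton, as in \cite{AGF} and \cite[\S3.2]{CPY}. At the order considered in \cite{Wit}, this is the Levi-Civita connection of the Calabi-Yau metric.

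There are some immediate necessary conditions. By (\ref{bulk}) and (\ref{bdry}), the balanced class $\tau(y)=[\Psi(y)]\in H^{2,2}(X,\R)$ moves along a line,
\be\label{line}
\tau(y)=\tau_0+\kappa y\,q,\qquad q=8\pi^2\big(\ch_2(E_0)-\tfrac12\ch_2(X)\big),
\ee
and comparing the slopes at the two ends gives
\be\label{anomaly}
\ch_2(E_0)+\ch_2(E_1)=\ch_2(X).
\ee
By (\ref{hym}), the bundle $E_a$ is polystable of degree zero with respect to $\tau(y_a)$.

Let $\CC\subset H^{2,2}(X,\R)$ be the open cone of squares of K\"ahler classes. Each $\tau\in\CC$ contains a unique form $\hat\Psi(\tau)$ which is the square of a Ricci-flat K\"ahler metric \cite{Yau,FX}. To measure size, we fix a K\"ahler metric $\chi$ and set
\be\label{eps}
\lambda(y)=\int_X\tau(y)\wedge\chi,\qquad \lambda_*=\min_{[0,L]}\lambda,\qquad
\epsilon=\frac{\kappa}{\lambda_*^{3/2}}+\frac{\kappa}{L\lambda_*^2}.
\ee
The first term of $\epsilon$ is small when every slice $X\times\{y\}$ is large in Planck units. The second is small when every slice is large in string units, where $\alpha'=\kappa/L$. Our main result is that the system can be solved throughout this range.

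\begin{thm}\label{main}
Suppose that $E_0,E_1$ satisfy (\ref{anomaly}). Let $\Sigma\subset\CC$ and $\Sigma_0,\Sigma_1\subset\Sigma$ be compact sets such that $E_a$ is polystable of degree zero with respect to each class in $\Sigma_a$.
\smallskip
\par There are constants $\epsilon_0,C>0$ for which the following holds. Let $\kappa,L>0$, and let $\tau(y)$ be a segment (\ref{line}) with $\lambda_*>0$ and
\[
\frac{\tau(y)}{\lambda(y)}\in\Sigma\quad(0\leq y\leq L),\qquad
\frac{\tau(y_a)}{\lambda(y_a)}\in\Sigma_a,\qquad \epsilon\leq\epsilon_0 .
\]
Then (\ref{bulk})--(\ref{hym}) has a smooth solution with $[\Psi(y)]=\tau(y)$ and
\[
\|\Psi(y)-\hat\Psi(\tau(y))\|_{C^2(X)}\leq C\epsilon\,\lambda(y)\qquad(0\leq y\leq L).
\]
\end{thm}

\begin{rk}
Witten \cite{Wit} obtained an exact solution for $K3$ surfaces, where the problem is linear. For threefolds, the solutions of \cite{Wit,LOW} hold to first order, and they require the class to change little along the interval. Lukas-Ovrut-Stelle-Waldram \cite{LOSW} solved the nonlinear equations of a five-dimensional truncation. Their domain wall is the path $\hat\Psi(\tau(y))$, which in general solves neither (\ref{bulk}) nor (\ref{bdry}). Curio-Krause \cite{CK} found nonlinear solutions in eleven dimensions whose slices are conformal to a fixed Calabi-Yau metric. These satisfy (\ref{bdry}) only if $T_a$ is pointwise proportional to $\omega^2$. Theorem \ref{main} shows that the domain wall of \cite{LOSW} approximates an exact solution, even when the volume changes by an arbitrarily large factor. To our knowledge, no exact solution was previously known on a threefold with holonomy $SU(3)$.
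\end{rk}

There is a converse. We call a solution $K$-bounded if, after a natural rescaling, the metric, its inverse and the forms $T_a$ satisfy uniform bounds measured by $K$. The precise definition is (\ref{Kbdd}).

\begin{thm}\label{converse}
Let $K\geq1$.
\begin{enumerate}
\item There are a compact set $\Sigma_K\subset\CC$ and $\epsilon_K>0$ such that every $K$-bounded solution with $\epsilon\leq\epsilon_K$ has $\tau(y)/\lambda(y)\in\Sigma_K$ for all $y$.
\item The solutions of Theorem \ref{main} are $K$-bounded if $K$ is large. If $\epsilon$ is small, depending on $K,\Sigma,\Sigma_a$, then every $K$-bounded solution with the same $\kappa,L,\tau_0$ has the same metric $\omega$ and the same Chern connections.
\end{enumerate}
\end{thm}

When $h^{1,1}(X)=1$, Theorem \ref{main} determines the maximal length up to an additive constant, with no assumption of bounded geometry. For example, let $X$ be a quintic with hyperplane class $h$, and take $E_0=T^{1,0}X$, $E_1$ trivial, $\kappa=1$ and $\tau_0=th^2$. Then $q=-40\pi^2h^2$. Since $\Psi$ is positive, there is no solution for $L\geq t/(40\pi^2)$. By Theorem \ref{main} there is a solution whenever
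\[
1\leq L\leq \frac{t}{40\pi^2}-C,
\]
with $C$ independent of $t$. This is an exact form of Witten's bound.

Our method comes from the work of Collins-Picard-Yau \cite{CPY} on the Strominger system \cite{Str}, which followed \cite{LY,AGF}; see \cite{Wu,G2} for other recent perturbative constructions. Their idea is to take $\Psi$ as the unknown and to deform it by exact forms, so that $\ddb\omega$ linearizes to a Hodge Laplacian without kernel. We do this on every slice. The spectral gap on exact forms then gives estimates which do not depend on the length of the interval.

Many models replace (\ref{anomaly}) by a condition involving five-branes on curves in $X$. In \S\ref{sec:branes} we construct solutions in that case which are exact outside a tube of Planck size around the branes. We do not describe the geometry inside the tube. We also do not solve the variant of the system in which $R_a$ is the Chern curvature of the boundary metric. In \S\ref{sec:chern} we show that this variant can be solved to every finite order in $\epsilon$.

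\section{Construction of solutions}

\subsection{Setup}\label{sec:setup}
Fix $\alpha\in(0,1)$. Norms are taken with respect to $\chi$, or its product with an interval. The $C^{k,\alpha}$ norm includes the suprema and the H\"older seminorms of all derivatives of order at most $k$, the seminorms being taken over pairs of points at distance at most one. Constants do not depend on $\kappa$, $L$ or $\tau_0$.

\smallskip
\par $\bullet$ We first express $\omega$ in terms of $\Psi$. Locally, write $\Omega=\varpi\,dz^1\wedge dz^2\wedge dz^3$ and $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$, so that $|\Omega|^2_\omega=|\varpi|^2/\det g$. Identify real $(2,2)$-forms with hermitian matrices so that $\omega^2$ corresponds to $(\det g)g^{-1}$. The matrix of $\Psi$ is then $M=|\varpi|(\det g)^{1/2}g^{-1}$, and
\be\label{cofactor}
g=|\varpi|^{-2}(\det M)M^{-1},\qquad \det M=|\varpi|^4\,|\Omega|_\omega^{-1}.
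\ee
Thus each positive $(2,2)$-form comes from a unique metric. Since $M$ is a $3\times3$ matrix,
\[
\omega=Q(\Psi,\Psi)
\]
for a fixed symmetric bilinear bundle map $Q$.

\smallskip
\par $\bullet$ Squaring is injective on the K\"ahler cone \cite{FX}, and it is a local diffeomorphism by the hard Lefschetz theorem. Ricci-flat K\"ahler metrics depend smoothly on their class. Hence $\hat\Psi(\sigma)$ depends smoothly on $\sigma\in\CC$, and it is homogeneous of degree one. The metric
\[
\hat\omega_\sigma=Q(\hat\Psi(\sigma),\hat\Psi(\sigma))
\]
is K\"ahler and Ricci-flat, and $|\Omega|_{\hat\omega_\sigma}$ is constant.

\smallskip
\par $\bullet$ We rescale each slice to unit size. Let $c=\int_Xq\wedge\chi$, so that $\del_y\lambda=c\kappa$, and put
\[
s=\int_0^y\lambda^{1/2},\qquad \psi=\frac\Psi\lambda,\qquad\sigma=\frac\tau\lambda,\qquad e=\frac{\kappa}{\lambda^{3/2}} .
\]
The variable $s$ runs from $s_0=0$ to $s_1=\ell\geq\lambda_*^{1/2}L$. Denoting $\del_s$ by a dot, we have
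\be\label{slow}
\dot e=-\tfrac32ce^2,\qquad \dot\sigma=e\,(q-c\sigma),\qquad (1+\ell^{-1})\,e\leq\epsilon .
\ee
Furthermore $\del_y\Psi=\lambda^{3/2}(\dot\psi+ce\psi)$ and $\del_y^2\Psi=\lambda^2(\ddot\psi+\frac52ce\dot\psi)$. For a path of closed positive forms $\psi$, equations (\ref{bulk}) and (\ref{bdry}) therefore become
\be\label{rescaled}
\ddot\psi+\tfrac52ce\,\dot\psi+\ddb\,Q(\psi,\psi)=0,\qquad
\dot\psi+ce\,\psi=(-1)^ae\,T_a\ \text{ at }s=s_a .
\ee

\smallskip
\par $\bullet$ Let $\E^k$ be the space of real $(2,2)$-forms of class $C^{k,\alpha}$ on $X$ which are $d$-exact as currents. It is a Banach space, since exactness means pairing to zero with all smooth closed $2$-forms. Let $\E^k_\ell$ be the space of paths of real $(2,2)$-forms which are of class $C^{k,\alpha}$ on $X\times[0,\ell]$ and exact on every slice. We will look for a solution
\[
\psi=\hat\psi+\theta,\qquad \hat\psi(s)=\hat\Psi(\sigma(s)),\qquad\theta\in\E^2_\ell .
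\]

\subsection{The Yang-Mills equations}
We begin by eliminating the bundle metrics. Two Hermitian-Yang-Mills metrics on the same holomorphic bundle over a compact hermitian manifold have the same Chern connection \cite{LT}. So $T_a$ is determined by $\psi(s_a)$ whenever (\ref{hym}) can be solved.

\begin{lem}\label{lem:hym}
Let $E$ be polystable of degree zero with respect to each class in a compact set $\Sigma'\subset\CC$. There are $r,C>0$ such that for $\sigma\in\Sigma'$ and $\theta\in\E^2$ with $\|\theta\|_{C^{2,\alpha}}\leq r$, the equation
\[
(\hat\Psi(\sigma)+\theta)\wedge F_H=0
\]
has a solution with $H$ and $H^{-1}$ bounded by $C$ in $C^{4,\alpha}$. The map $\theta\mapsto\Tr F_H\wedge F_H\in C^{2,\alpha}$ is $C$-Lipschitz.
\end{lem}

\begin{proof}
The indecomposable summands of $E$ are unique up to isomorphism, so each of them is stable of degree zero for all classes in $\Sigma'$. We may thus assume that $E$ is stable. Fix $\sigma'\in\Sigma'$. The Donaldson-Uhlenbeck-Yau theorem \cite{Don,UY} provides a metric $\hat H$ with $\hat\Psi(\sigma')\wedge F_{\hat H}=0$.

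Let $Z$ be the Banach space of closed real $(2,2)$-forms $\psi$ of class $C^{2,\alpha}$ with $\int_X\psi\wedge c_1(E)=0$. Let $U$ be the space of $\hat H$-self-adjoint endomorphisms $u$ of class $C^{4,\alpha}$ with $\int_X(\Tr u)\chi^3=0$. Following \cite{CPY}, consider the map
\[
Z\times U\ni(\psi,u)\longmapsto e^{-u/2}\,(\psi\wedge iF_{e^u\hat H})\,e^{u/2}.
\]
Its values are self-adjoint endomorphism-valued $6$-forms of class $C^{2,\alpha}$ whose trace has integral zero. At $(\hat\Psi(\sigma'),0)$, its derivative in $u$ is a nonzero multiple of $\nabla^*\nabla$ times the volume form. Parallel endomorphisms are holomorphic, hence scalar by stability. The derivative is therefore an isomorphism.

By the implicit function theorem there is a solution $u(\psi)$ depending smoothly on $\psi$ in a ball around $\hat\Psi(\sigma')$ in $Z$. Shrink the ball so that $u$ and its derivative are bounded. All the forms $\hat\Psi(\sigma)+\theta$ lie in $Z$, and finitely many balls of half the radius cover $\hat\Psi(\Sigma')$. This gives uniform constants.
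\end{proof}

The lemma applies to $E_a$ on $\Sigma_a$. It also applies to $T^{1,0}X$, because Ricci-flat K\"ahler metrics are Hermitian-Yang-Mills. From now on we write $T_a=T_a(\psi(s_a))$. By (\ref{line}) and (\ref{anomaly}), the class of $T_a$ is $(-1)^aq$.

\subsection{The linearized bulk equation}
The next identity is the one used in \cite{CPY}. The variational formula behind it is due to Phong-Picard-Zhang \cite{PPZ}.

\begin{lem}\label{lem:lap}
If $\sigma\in\CC$ and $\theta$ is a closed real $(2,2)$-form, then
\[
2\,\ddb\,Q(\hat\Psi(\sigma),\theta)=-D_\sigma\theta,\qquad
D_\sigma=\frac1{2|\Omega|_{\hat\omega_\sigma}}(\del\del^\dagger+\del^\dagger\del),
\]
where the adjoint is taken with respect to $\hat\omega_\sigma$.
\end{lem}

\begin{proof}
The variation of $\Psi=|\Omega|_\omega\omega^2$ is
\be\label{var}
\delta\Psi=|\Omega|_\omega\big(2\,\delta\omega\wedge\omega-\tfrac12(\Lambda\delta\omega)\,\omega^2\big).
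\ee
In dimension three, $\Lambda(\beta\wedge\omega)=\beta+(\Lambda\beta)\omega$ for every $(1,1)$-form $\beta$. Hence $\Lambda\delta\Psi=2|\Omega|_\omega\delta\omega$. For a K\"ahler metric and a closed form $\theta$, the identity $[\Lambda,\dbar]=-i\del^\dagger$ gives
\be\label{kahler}
\ddb\Lambda\theta=-(\del\del^\dagger+\del^\dagger\del)\theta .
\ee
The lemma follows, since $|\Omega|_{\hat\omega_\sigma}$ is constant.
\end{proof}

Exact forms are orthogonal to the kernel of $D_\sigma$. This has the following consequence.

\begin{lem}\label{lem:liouville}
Let $\sigma\in\CC$. If $\theta$ is a bounded solution of $\ddot\theta=D_\sigma\theta$ on $X\times\R$ which is exact on every slice, then $\theta=0$.
\end{lem}

\begin{proof}
Expand $\theta(s)$ in eigenforms of $D_\sigma$. The harmonic coefficients vanish. Each other coefficient is a bounded solution on $\R$ of $\ddot u=\mu u$ with $\mu>0$, so it vanishes as well.
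\end{proof}

For a path $\sigma(s)$ in $\CC$, define $P:\E^2_\ell\to\E^0_\ell$ by
\[
P\theta=\ddot\theta-D_{\sigma(s)}\theta .
\]
We will use functions $\zeta_0,\zeta_1$ on $[0,\ell]$ with
\be\label{zeta}
\dot\zeta_a(s_b)=\delta_{ab},\qquad\|\zeta_a\|_{C^{2,\alpha}}\leq C(1+\ell^{-1}).
\ee
For $\ell\leq1$ take $\zeta_0=s-s^2/(2\ell)$ and $\zeta_1=s^2/(2\ell)$. For $\ell>1$ take fixed profiles supported within distance $1/2$ of the endpoints.

\begin{prop}\label{prop:linear}
Let $\Sigma\subset\CC$ be compact. There are $\epsilon_1,C>0$ with the following property. Let $\ell>0$, and let $\sigma:[0,\ell]\to\Sigma$ be a smooth path with $|\dot\sigma|\leq\epsilon_1$. For $f\in\E^0_\ell$ and $g_0,g_1\in\E^2$, the problem
\[
P\theta=f,\qquad\dot\theta(s_a)=g_a
\]
has a unique solution $\theta=S(f,g_0,g_1)\in\E^2_\ell$, and
\[
\|\theta\|_{C^{2,\alpha}}\leq C\|f\|_{C^{0,\alpha}}+C(1+\ell^{-1})\big(\|g_0\|_{C^{2,\alpha}}+\|g_1\|_{C^{2,\alpha}}\big).
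\]
\end{prop}

\begin{proof}
After subtracting $\zeta_0g_0+\zeta_1g_1$ from $\theta$, we may assume that $g_0=g_1=0$.

We first prove the estimate. Extend $\theta$ and $\sigma$ to $s\in\R$ by repeated even reflection. The extended path is $\epsilon_1$-Lipschitz. The derivatives of $\theta$ of order at most two either are even, or are odd and vanish on the reflection walls. So the extension of $\theta$ is of class $C^{2,\alpha}$, and its norm is at most twice the original one, however small $\ell$ is. The extension of $P\theta$ is even. Since $P$ has scalar elliptic principal part, the interior Schauder estimates on $X\times\R$ give
\be\label{schauder}
\|\theta\|_{C^{2,\alpha}}\leq C\big(\|P\theta\|_{C^{0,\alpha}}+\sup|\theta|\big).
\ee
Suppose that the last term cannot be dropped for any choice of $\epsilon_1$ and $C$. Then there are lengths $\ell_n$, paths $\sigma_n$ and forms $\theta_n$ with
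\[
\sup|\dot\sigma_n|\to0,\qquad\sup|\theta_n|=1,\qquad\|P_n\theta_n\|_{C^{0,\alpha}}\to0 .
\]
Translate the extensions so that the supremum is attained at $s=0$. Along a subsequence, $\sigma_n$ converges locally uniformly to a constant $\sigma\in\Sigma$. By (\ref{schauder}), we may also assume that $\theta_n$ converges in $C^2_{loc}$. The limit is a nonzero bounded solution of $\ddot\theta=D_\sigma\theta$ with exact slices. This contradicts Lemma \ref{lem:liouville}, and proves the estimate and uniqueness.

The estimate holds uniformly for the paths $\sigma(ts)$, $0\leq t\leq1$. By the method of continuity, it is enough to prove existence when $\sigma$ is constant. In that case the Neumann problem for $P$ on all real $(2,2)$-forms is elliptic and self-adjoint. Its kernel consists of the harmonic forms independent of $s$, and $f$ is orthogonal to these. So there is a solution $\theta\in C^{2,\alpha}$.

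The operator $D_\sigma$ preserves the exact $(2,2)$-forms, so their orthogonal complement has a basis of eigenforms. The coefficient of $\theta$ along such an eigenform solves $\ddot u=\mu u$ with $\dot u(0)=\dot u(\ell)=0$. It is zero if $\mu>0$, and constant if $\mu=0$. After subtracting a fixed harmonic form, we have $\theta\in\E^2_\ell$.
\end{proof}

\subsection{Fixed point argument}\label{sec:fixed}
Substitute $\psi=\hat\psi+\theta$ in (\ref{rescaled}). Since $Q(\hat\psi,\hat\psi)$ is K\"ahler on each slice, Lemma \ref{lem:lap} turns the system into
\be\label{theta-eq}
P\theta=f(\theta),\qquad\dot\theta(s_a)=g_a(\theta),
\ee
where
\[
\begin{aligned}
f(\theta)&=-\del_s^2\hat\psi-\tfrac52ce\,\del_s(\hat\psi+\theta)-\ddb\,Q(\theta,\theta),\\
g_a(\theta)&=\Big[(-1)^ae\,T_a(\hat\psi+\theta)-\del_s\hat\psi-ce\,(\hat\psi+\theta)\Big]_{s=s_a}.
\end{aligned}
\]
These forms are exact. Indeed, their classes are $-\ddot\sigma-\frac52ce\dot\sigma$ and $eq-\dot\sigma-ce\sigma$, and both vanish by (\ref{slow}). Lemma \ref{lem:hym} shows that $g_a(\theta)\in\E^2$ when $\theta$ is small.

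Assume that $\epsilon\leq1$. By (\ref{slow}), each derivative of $\sigma$ or $\hat\psi$ which involves $\del_s$ is bounded by a constant times $e(s)$. In particular Proposition \ref{prop:linear} applies when $\epsilon$ is small. Write $\|\cdot\|$ for the $C^{2,\alpha}$ norm. For $\|\theta\|,\|\theta'\|\leq r$, Lemma \ref{lem:hym} and (\ref{slow}) give
\[
\begin{aligned}
\|f(0)\|_{C^{0,\alpha}}+(1+\ell^{-1})\|g_a(0)\|&\leq C\epsilon,\\
\|f(\theta)-f(\theta')\|_{C^{0,\alpha}}&\leq C(\epsilon+\|\theta\|+\|\theta'\|)\,\|\theta-\theta'\|,\\
(1+\ell^{-1})\|g_a(\theta)-g_a(\theta')\|&\leq C\epsilon\,\|\theta-\theta'\|.
\end{aligned}
\]
Choose $r_0\leq r$ small, and then $\epsilon_0$ small compared with $r_0$. For $\epsilon\leq\epsilon_0$, the map
\[
\theta\longmapsto S\big(f(\theta),g_0(\theta),g_1(\theta)\big)
\]
sends the closed ball of radius $r_0$ in $\E^2_\ell$ to itself, with Lipschitz constant at most $1/2$. Its fixed point is the unique solution of (\ref{theta-eq}) in this ball, and it satisfies $\|\theta\|\leq C\epsilon$. In particular $\psi$ is positive.

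It remains to show that the solution is smooth. Regard (\ref{theta-eq}) as a system for all the components of $\theta$. Its principal part is that of $P$, plus second derivatives along $X$ whose coefficients are linear in $\theta$. For small $\epsilon_0$ this system is elliptic, and the Neumann condition satisfies the complementing condition, because both properties are open.

Suppose that $\theta\in C^{k,\alpha}$ with $k\geq2$. Elliptic regularity for (\ref{hym}) shows that the bundle metrics are of class $C^{k+2,\alpha}$, so $g_a(\theta)\in C^{k,\alpha}$. The coefficients and the lower order terms of the bulk equation lie in $C^{k-1,\alpha}$. Schauder theory up to the boundary \cite{ADN} then gives $\theta\in C^{k+1,\alpha}$. By induction all the metrics are smooth, and Theorem \ref{main} is proved.

\section{Large radius limits}

\subsection{A convex functional}
The form $dV=|\Omega|^2_\omega\,\omega^3$ does not depend on $\omega$. The next computation is in the spirit of the no-go theorem of \cite{MN}, and of the monotonicity of dilaton functionals along the Anomaly flow \cite{FP}.

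\begin{prop}\label{prop:convex}
Along a positive $C^2$ solution of (\ref{bulk}), the function
\[
\mathcal S(y)=\int_X\log|\Omega|_\omega\,dV
\]
is convex. If the solution is defined for all $y\in\R$ and $\mathcal S$ is bounded, then $\Psi=\hat\Psi(\sigma)$ for a constant $\sigma\in\CC$.
\end{prop}

\begin{proof}
Let $\phi=|\Omega|_\omega^{-1/2}$ and $\eta=\phi^{-1}\omega$, so that $\Psi=\eta^2$ and $\eta^3=\phi\,dV$. Denote $\del_y$ by a prime. By (\ref{cofactor}),
\[
(\log|\Omega|_\omega)''=-(\log\det M)''=\Tr\big[(M^{-1}M')^2\big]-3\,\frac{\Psi''\wedge\eta}{\eta^3}.
\]
Since $\Psi$ is closed, $\eta\wedge\del\eta=\eta\wedge\dbar\eta=0$. Hence
\[
-\Psi''\wedge\eta=\eta\wedge\ddb(\phi\eta)=\ddb\phi\wedge\Psi+\phi\,\eta\wedge\ddb\eta .
\]
Applying $i\del$ to $\eta\wedge\dbar\eta=0$, and using that $\del\eta$ is a primitive $(2,1)$-form, we find
\[
\eta\wedge\ddb\eta=-i\,\del\eta\wedge\dbar\eta=\tfrac16|\del\eta|^2_\eta\,\eta^3 .
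\]
An integration by parts now gives
\[
\mathcal S''=\int_X\Tr\big[(M^{-1}M')^2\big]dV+3\int_X\phi^{-2}\,i\del\phi\wedge\dbar\phi\wedge\Psi+\frac12\int_X|\del\eta|_\eta^2\,\eta^3 .
\]
All three terms are nonnegative. A bounded convex function on $\R$ is constant, and in that case all three vanish. Then $\Psi$ is independent of $y$, the metric $\eta$ is K\"ahler, and $\eta^3$ is a constant multiple of $dV$. So $\eta$ is smooth and Ricci-flat.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}
Any solution can be written in the variables of \S\ref{sec:setup}. We call it $K$-bounded if
\be\label{Kbdd}
\psi\geq K^{-1}\chi^2,\qquad\|\psi\|_{C^{2,\alpha}(X\times[0,\ell])}\leq K,\qquad\|T_a\|_{C^{2,\alpha}(X)}\leq K .
\ee
The solutions of \S\ref{sec:fixed} satisfy these bounds with a uniform $K$.

The classes $\sigma\in\CC$ for which $\hat\Psi(\sigma)$ satisfies the first two bounds form a compact set $\Sigma'_K$. This follows from the Arzel\`a-Ascoli theorem, since a positive $C^2$ limit of Ricci-flat K\"ahler metrics is again one. Let $\Sigma_K$ be a compact neighborhood of $\Sigma'_K$ in $\CC$.

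Consider $K$-bounded solutions $\psi_n$ with $\epsilon_n\to0$, and arbitrary points $t_n\in[0,\ell_n]$. Put
\[
\tilde\psi_n=\psi_n-\zeta_0\,\dot\psi_n(0)-\zeta_1\,\dot\psi_n(\ell_n).
\]
The boundary condition in (\ref{rescaled}) bounds $\dot\psi_n(s_a)$ in $C^{2,\alpha}(X)$ by $Ce(s_a)$. By (\ref{slow}) and (\ref{zeta}), it follows that $\|\tilde\psi_n-\psi_n\|_{C^{2,\alpha}}\leq C\epsilon_n$.

The path $\tilde\psi_n$ has closed slices and zero Neumann data. Extend it to $X\times\R$ by reflection. The extension is bounded in $C^{2,\alpha}$, and
\[
\del_s^2\tilde\psi_n+\ddb\,Q(\tilde\psi_n,\tilde\psi_n)=O(\epsilon_n).
\]
A subsequence of the translates $\tilde\psi_n(t_n+\cdot)$ thus converges in $C^{2,\alpha/2}_{loc}$ to a bounded, uniformly positive solution of (\ref{bulk}) on $X\times\R$. By Proposition \ref{prop:convex}, the limit is $\hat\Psi(\sigma)$ for some $\sigma\in\Sigma'_K$. In particular $\sigma_n(t_n)\to\sigma$. As the points $t_n$ were arbitrary, this proves part (1).

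By (\ref{slow}), the paths $\hat\psi_n$ also converge to $\hat\Psi(\sigma)$ within any fixed distance of $t_n$. Again $t_n$ was arbitrary, so
\[
\|\psi_n-\hat\psi_n\|_{C^{2,\alpha/2}(X\times[0,\ell_n])}\to0 .
\]
Now repeat \S\ref{sec:fixed} with the exponent $\alpha/2$. For small $\epsilon$, every $K$-bounded solution with data as in Theorem \ref{main} gives a solution of (\ref{theta-eq}) in the ball of radius $r_0$. There is only one such solution, and it determines the Chern connections. This proves part (2).

\section{Five-branes}\label{sec:branes}

\subsection{Setup}
Let $C_1,\dots,C_m\subset X$ be smooth compact holomorphic curves, possibly disconnected, and replace (\ref{anomaly}) by
\be\label{anomaly5}
\ch_2(E_0)+\ch_2(E_1)-\ch_2(X)=\sum_j[C_j].
\ee
A five-brane on $C_j\times\{p_j\}$ contributes $-8\pi^2\kappa[C_j]$, times the Dirac mass at $y=p_j$, to the right-hand side of the second equation in (\ref{bulk}) \cite{Wit,LOW}. We spread this source over a tube of radius $\delta$.

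Apply $-\Lambda$ and the Green operator of $\chi$ to the current $[C_j]$. By (\ref{kahler}), this gives a real $(1,1)$-current $\gamma_j$ such that $[C_j]-\ddb\gamma_j$ is a smooth harmonic form. If $d_j$ is the distance to $C_j$, the usual bounds for the Green kernel give $|\nabla^k\gamma_j|\leq C_kd_j^{-2-k}$. Choose a cutoff function $\xi$ equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$, and set
\[
\rho_j=[C_j]-\ddb\big(\xi(d_j/\delta)\,\gamma_j\big).
\]
This is a smooth closed real $(2,2)$-form supported in $\{d_j<\delta\}$. It represents the Thom class of $C_j$, and $|\nabla^k\rho_j|\leq C_k\delta^{-4-k}$. Let $b_\delta(y)=\delta^{-1}b(y/\delta)$, where $b\geq0$ is an even bump function on $(-1,1)$ of integral one.

\begin{thm}\label{thm:branes}
Assume (\ref{anomaly5}), and fix $0<t_1<\dots<t_m<t_*$. Suppose that the broken line
\[
\bar\tau(t)=\tau_0+tq-8\pi^2\sum_j\max(t-t_j,0)\,[C_j],\qquad0\leq t\leq t_*,
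\]
lies in $\CC$, and that $E_0$ and $E_1$ are polystable of degree zero with respect to $\bar\tau(0)$ and $\bar\tau(t_*)$ respectively. Put $L=t_*/\kappa$ and $p_j=t_j/\kappa$.
\smallskip
\par There are $\delta_0,\epsilon_0>0$ such that for $\delta\leq\delta_0$ and $\kappa\leq\epsilon_0\delta^3$, the equations
\[
d\Psi=0,\qquad\del_y^2\Psi+\ddb\omega=-8\pi^2\kappa\sum_jb_\delta(y-p_j)\,\rho_j
\]
have a smooth solution on $X\times[0,L]$ satisfying (\ref{bdry}) and (\ref{hym}).
\end{thm}

We may take $\delta$ to be a fixed multiple of the Planck length $\kappa^{1/3}$. Outside tubes of this size, (\ref{bulk}) holds exactly, and the flux of $G$ through a $4$-sphere linking a tube is that of one five-brane.

\subsection{Proof of Theorem \ref{thm:branes}}
Here no rescaling is needed. Extend $\bar\tau$ affinely beyond its endpoints, and let $\tau(y)$ be the convolution of $\bar\tau(\kappa y)$ with $b_\delta$. It equals $\bar\tau(\kappa y)$ unless $|y-p_j|<\delta$ for some $j$. On $[0,L]$ it stays in a fixed compact subset of $\CC$, and
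\[
|\tau'|\leq C\kappa,\qquad\tau''=-8\pi^2\kappa\sum_jb_\delta(y-p_j)[C_j].
\]
Let $\Psi=\hat\Psi(\tau)+\theta$ and $P=\del_y^2-D_{\tau(y)}$. The equations take the form (\ref{theta-eq}), with
\[
\begin{aligned}
f(\theta)&=-\del_y^2\hat\Psi(\tau)-8\pi^2\kappa\sum_jb_\delta(y-p_j)\rho_j-\ddb\,Q(\theta,\theta),\\
g_a(\theta)&=\Big[(-1)^a\kappa\,T_a(\hat\Psi(\tau)+\theta)-\del_y\hat\Psi(\tau)\Big]_{y=y_a}.
\end{aligned}
\]
These forms are exact, by the formula for $\tau''$ and (\ref{anomaly5}).

Let $N=\bigcup_jC_j\times\{p_j\}$ and $w=\min\{1,\delta+\operatorname{dist}(\cdot,N)\}$. Define $\|\theta\|_{k,\nu}$ as the supremum over $x\in X\times[0,L]$ of $w(x)^\nu$ times the $C^{k,\alpha}$ norm of $\theta$ on the ball of radius $w(x)/4$ about $x$. In this local norm, derivatives of order $l$ are multiplied by $w(x)^l$, and their H\"older seminorms by $w(x)^{l+\alpha}$.

We claim that for small $\delta$ and $\kappa\leq\delta^3$, every $\theta\in\E^2_L$ with zero Neumann data satisfies
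\be\label{weighted}
\|\theta\|_{2,1}\leq C\|P\theta\|_{0,3}.
\ee
The rescaled Schauder estimates give this with an additional term $C\sup w|\theta|$.

To control that term near $C_j\times\{p_j\}$, let $P_j=\del_y^2-D_{\tau(p_j)}$. On $|y-p_j|\leq1$ we have
\[
w^3|(P-P_j)\theta|\leq C\kappa\|\theta\|_{2,1}.
\]
By the Weitzenb\"ock formula, $P_j$ is the connection Laplacian of a product metric plus a bounded term of order zero. In that metric, Kato's inequality gives $(\Delta+C_0)|\theta|\geq-|P_j\theta|$ wherever $\theta\neq0$.

Let $\varrho$ be the distance to $C_j\times\{p_j\}$ in the same metric, and let $B=(\varrho^2+\delta^2)^{-1/2}$. The codimension is five, so $\Delta\varrho^2=10+O(\varrho)$ and
\[
\Delta B=-(5+O(\varrho))B^3+3\varrho^2B^5\leq(-2+O(\varrho))B^3 .
\]
Hence $(\Delta+C_0)B\leq-B^3$ on $\{\varrho\leq\varrho_1\}$, for a small fixed $\varrho_1$ and all $\delta\leq\varrho_1$. At a positive interior maximum of $|\theta|/B$ on this set, we obtain $|\theta|/B\leq|P_j\theta|/B^3$. Since $B$ is comparable to $1/w$, these estimates combine to give
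\be\label{weighted2}
\|\theta\|_{2,1}\leq C\Big(\|P\theta\|_{0,3}+\sup_{w\geq w_1}|\theta|\Big)
\ee
for a fixed $w_1>0$.

If (\ref{weighted}) fails, there is a sequence with $\delta_n,\kappa_n\to0$, $\|P\theta_n\|_{0,3}\to0$ and $\sup_{w\geq w_1}|\theta_n|=1$. Reflect and translate as in Proposition \ref{prop:linear}. The distances between the points $p_j$ and their mirror images tend to infinity. By (\ref{weighted2}), a subsequence converges to a nonzero solution of $\del_y^2\theta=D_\sigma\theta$ on the complement of at most one set $C_j\times\{p\}$ in $X\times\R$. It is bounded away from this set, and is $O(\varrho^{-1})$ near it.

Cutting off at distance $\varrho$ produces an error $O(\varrho^{-1}\varrho^{-2}\varrho^5)$ in the weak form of the equation, so the singularity is removable. All slices are exact by continuity. This contradicts Lemma \ref{lem:liouville}, and proves (\ref{weighted}).

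Proposition \ref{prop:linear} provides the solution operator $S$. As $w=1$ near the boundary, (\ref{weighted}) implies
\[
\|S(f,g_0,g_1)\|_{2,1}\leq C\big(\|f\|_{0,3}+\|g_0\|_{C^{2,\alpha}}+\|g_1\|_{C^{2,\alpha}}\big).
\]
The maps $g_a$ and their Lipschitz constants are $O(\kappa)$. The first term of $f(0)$ has norm $O(\kappa\delta^{-1-\alpha})$, and the second has norm $O(\kappa\delta^{-2})$. Since $w\geq\delta$, we also have
\[
\|\ddb\,Q(\theta,\theta')\|_{0,3}\leq C\delta^{-1}\|\theta\|_{2,1}\|\theta'\|_{2,1}.
\]
So for small $r_0$, and then small $\epsilon_0$, the map of \S\ref{sec:fixed} is a contraction of the ball $\|\theta\|_{2,1}\leq r_0\delta$. Its fixed point satisfies
\[
|\theta|\leq C\kappa\delta^{-2}w^{-1}\leq C\epsilon_0 .
\]
Thus $\Psi$ is positive, and it is smooth by the argument of \S\ref{sec:fixed}. This proves Theorem \ref{thm:branes}.

\section{Further remarks}

\subsection{The eleven-dimensional background}\label{sec:eleven}
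We explain why (\ref{bulk}) is a rewriting of known supersymmetry conditions. Let $(J,\Upsilon,v)$ be an $SU(3)$-structure on a $7$-manifold, where $J$ is the $2$-form, $\Upsilon$ the complex $3$-form and $v$ the unit $1$-form. Denote its metric by $g_7$, and orient by $v\wedge J^3$. By \cite{KMT,DP,GMMW}, and up to the sign convention for $G$, the metric $e^{2A}g_{\R^{1,3}}+g_7$ with internal flux $G$ has $\mathcal N=1$ supersymmetry if
\be\label{susy}
\begin{gathered}
d_7(e^{2A}v)=0,\qquad d_7(e^{3A}\Upsilon)=0,\\
d_7(e^{2A}J^2)=2e^{2A}v\wedge G,\qquad d_7(e^{4A}J)=-e^{4A}*_7G .
\end{gathered}
\ee
Given a solution of (\ref{bulk}), set
\[
e^{6A}=|\Omega|_\omega,\qquad J=e^{2A}\omega,\qquad v=\tfrac12e^{-2A}dy,
\]
and let $\Upsilon$ be the normalized constant multiple of $e^{-3A}\Omega$. Then $e^{2A}J^2=\Psi$, and the first three equations hold with $G$ as in (\ref{eleven}).

For the fourth, let $*$ be the Hodge star of $\omega$. On $(1,1)$-forms we have $*\beta=\frac12(\Lambda\beta)\omega^2-\beta\wedge\omega$, so (\ref{var}) gives
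\[
*\,\del_y(|\Omega|_\omega\omega)=-\tfrac12\del_y\Psi .
\]
Write $\del\omega=\Pi+\vartheta\wedge\omega$ with $\Pi$ primitive. The equation $d\Psi=0$ says that $\del\log|\Omega|_\omega=-2\vartheta$. As $*\Pi=i\Pi$ and $*(\vartheta\wedge\omega)=-i\vartheta\wedge\omega$, we find
\[
*\,d(|\Omega|_\omega\omega)=|\Omega|_\omega\,i(\del-\dbar)\omega .
\]
Now $e^{4A}J=|\Omega|_\omega\omega$. For a $2$-form $\beta$ and a $3$-form $\gamma$ on $X$,
\[
*_7(dy\wedge\beta)=2e^{4A}*\beta,\qquad *_7\gamma=-\tfrac12e^{-2A}dy\wedge*\gamma .
\]
Together these give the fourth equation.

Finally, $d_7G=dy\wedge(\del_y^2\Psi+\ddb\omega)=0$. The equation of motion for $G$ follows from the last equation of (\ref{susy}), since $G\wedge G=0$. The Einstein equations then follow from supersymmetry \cite{GP} and Poincar\'e invariance.

\subsection{The weak coupling limit}
Suppose that $E_0$ and $E_1$ satisfy (\ref{anomaly}) and are polystable of degree zero for all classes near some $\tau_0\in\CC$. Fix a small $\alpha'>0$, put $\kappa=\alpha'L$, and let $L\to0$. Theorem \ref{main} applies for all small $L$. Integrating (\ref{bulk}) over the interval gives
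\[
\frac1L\int_0^L\ddb\omega\,dy=\alpha'(T_0+T_1).
\]
By the uniform bounds of \S\ref{sec:fixed} and Lemma \ref{lem:hym}, along a subsequence all the slices $\omega(y)$ converge in $C^2(X)$ to one metric $\omega$, and the bundle metrics converge in $C^4(X)$. The two limiting instantons on $T^{1,0}X$ agree, and so
\[
\ddb\omega=\alpha'(\Tr R\wedge R-\Tr F_0\wedge F_0-\Tr F_1\wedge F_1),\qquad[|\Omega|_\omega\omega^2]=\tau_0 .
\]
The limit is thus a solution of the Strominger system of the kind constructed in \cite[\S3.2]{CPY}.

\subsection{The Chern connection of the boundary}\label{sec:chern}
One could instead ask that $R_a$ be the Chern curvature of $|\Omega|_\omega^p\,\omega$ at $y=y_a$. Here $p=0$ gives the string frame metric, and $p=1/3$ gives the metric induced by (\ref{eleven}). The boundary condition then has second order, and the map of \S\ref{sec:fixed} loses derivatives. We can still meet this requirement to any finite order. Let $h(\psi)=|\Omega|^p_\omega\,\omega$, where $\omega=Q(\psi,\psi)$.

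\begin{prop}
In the setting of Theorem \ref{main}, fix $p\in\R$ and an integer $n\geq1$. If $\epsilon$ is small enough, there is a smooth solution of (\ref{bulk}), (\ref{bdry}) and $\omega^2\wedge F_a=0$, with $[\Psi(y)]=\tau(y)$, in which $R_a$ is the Chern curvature of a metric $h_a$ satisfying
\[
\|h_a-h(\psi(s_a))\|_{C^{2,\alpha}}\leq C_n\epsilon^n .
\]
\end{prop}

\begin{proof}
Let $\|\cdot\|_{(k)}$ be the sum of the $C^{2,\alpha}$ norms of all derivatives along $X$ of order at most $k$. Lemma \ref{lem:hym} holds with $k$ more derivatives, with the same proof. So does Proposition \ref{prop:linear}, by differentiating the reflected equation along $X$ and applying the interior Schauder estimates.

Put $h^0_a=h(\hat\psi(s_a))$. For a fixed pair of smooth metrics $\mathbf h=(h_0,h_1)$ near $\mathbf h^0$ in $C^{k+4,\alpha}$, repeat \S\ref{sec:fixed} with $R_a$ equal to the curvature of $h_a$. The pair $\mathbf h$ enters only through $g_a$, where it carries a factor $e$. We obtain smooth solutions $\psi_{\mathbf h}$ with
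\[
\|\psi_{\mathbf h}-\hat\psi\|_{(k)}\leq C_k\epsilon,\qquad
\|\psi_{\mathbf h}-\psi_{\mathbf h'}\|_{(k)}\leq C_k\epsilon\,\|\mathbf h-\mathbf h'\|_{C^{k+4,\alpha}} .
\]
By uniqueness of the fixed point, they do not depend on $k$. Define $h^{j+1}_a=h(\psi_{\mathbf h^j}(s_a))$. By induction,
\[
\|\mathbf h^{j+1}-\mathbf h^j\|_{C^{2(n-j),\alpha}}\leq C_n\epsilon^{j+1}\qquad(0\leq j\leq n-1).
\]
The pair $\mathbf h=\mathbf h^{n-1}$ has the required property.
\end{proof}

\end{document}
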